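\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}

\title{Degree of irrationality of very general elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\to C$ be an elliptic surface with a section, with $g=g(C)\ge1$ and $\chi=\chi(\mathcal O_S)\ge1$. If $S$ is very general in any irreducible component of its moduli space, we prove
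$\min\{g+\chi,\,2\gon(C)\}\le\irr(S)\le2\gon(C)$.
Hence $\irr(S)=2\gon(C)$ in every genus as soon as $\chi\ge3$. The condition $\chi\geq 3$ is optimal: for $\chi=1,2$ there are components on which $\irr(S)=g+\chi<2\gon(C)$. The lower bound holds for every variety dominating $S$. It is obtained by tracing two-forms along Schiffer variations of the base curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. The degree of irrationality $\irr(Z)$ of an irreducible projective variety $Z$ of dimension $n$ is the least degree of a dominant rational map $Z\dashrightarrow\PP^n$. For a curve it is the gonality. See \cite{BDELU,CM26} for background.

Let $f:S\to C$ be a relatively minimal elliptic surface with a section. Write $g=g(C)$ and $\chi=\chi(\mathcal O_S)$, and let $\mathcal F_{g,\chi}$ be the moduli space of such surfaces. They are properly elliptic when $g,\chi\ge1$. Lee and Zhang \cite[Theorem 2.2]{LZ} proved
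\begin{equation}\label{LZ}
\min\{\chi,\,2\gon(C)\}\le\irr(S)\le2\gon(C).
\end{equation}
The upper bound, due to Yoshihara \cite{Yo96}, holds because $S/\{\pm1\}$ is birational to $C\times\PP^1$. The two bounds agree only for $\chi\ge2\gon(C)$. For smaller $\chi$, Lee and Zhang showed that a very general surface with $g\ge2$ has $\irr(S)\ge4$, and they asked whether $\irr(S)=4$ for a very general $S\in\mathcal F_{1,3}$ \cite[Theorem 3.1, Question 2.11]{LZ}.

Our main result replaces $\chi$ by $g+\chi=p_g(S)+1$. In Theorem~\ref{main} we show that, for all $g,\chi\ge1$, a very general member of any irreducible component of $\mathcal F_{g,\chi}$ satisfies
\[
\min\{g+\chi,\,2\gon(C)\}\le\irr(S)\le2\gon(C).
\]
Every curve has $2\gon(C)\le g+3$, so
\[
\irr(S)=2\gon(C)\qquad\text{for all }g\ge1\text{ and }\chi\ge3.
\]
The lower bound holds for every variety dominating $S$. In particular it holds for $S\times\PP^n$ and for every projective genus one fibration with Jacobian $S$.

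When the $j$-map is nonconstant, the generality assumption can be made explicit and relaxed. On a dense open set of such surfaces, $j$ has $N=10\chi+2g-2$ critical values other than $0,1728,\infty$. If they generate a field of transcendence degree $N-c$ over $\QQ$, then Theorem~\ref{nonconstant} gives
\[
\irr(S)\ge\min\{\chi+\max(g-c,0),\,2\gon(C)\}.
\]
This refines \eqref{LZ} at each point of that open set. For $c=0$ we also compute the gonality, and for $\chi\ge3$ we obtain
\[
\irr(S)=\min\left\{24\chi,\ 2\left\lfloor\frac{g+3}2\right\rfloor\right\}.
\]

We then turn to small $\chi$, where the equality $\irr(S)=2\gon(C)$ can fail. By Theorem~\ref{sharp}, a very general surface with $2\chi$ fibers of type $I_0^*$ has $\irr(S)=\min\{g+\chi,2\gon(C)\}$. For $g\ge8\chi$ these surfaces are dense in components of $\mathcal F_{g,\chi}$. So neither the term $g+\chi$ nor the threshold $\chi\ge3$ can be improved. On the components with nonconstant $j$, finitely many pairs $(g,\chi)$ with $\chi\le2$ remain undecided, and there our bounds differ by at most two.

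For $\chi=0$ we prove $\irr(C\times E)\ge g+2$, where $E$ is any elliptic curve and $C$ is very general of genus $g\ge2$. This equals $2\gon(C)$ for even $g$. The results on products in \cite{CM23} and \cite[Theorem 4.3]{LZ} concern hyperelliptic curves, or curves whose genus is large compared with their gonality.

The proof begins as in \cite{LZ}. If a map to $\PP^2$ has degree $d<2\gon(C)$, its general fiber projects to a reduced divisor $D$ of degree $d$ on $C$. The Cayley--Bacharach argument of \cite{LZ} shows that $D-L$ is effective, where $L$ is the fundamental line bundle. We differentiate the corresponding section in the directions of moduli. Each direction gives a section with at most one additional simple pole, and Riemann--Roch then forces $\deg(D-L)\ge g$.

The deformations we use are the Schiffer variations that Shepherd-Barron \cite{SB} applied to the Torelli problem for elliptic surfaces. Traces of forms are used as in \cite{Mu69,Gr76}, and forms on the total space of a family as in \cite{Vo96}. Lemma~\ref{odd} and Proposition~\ref{gonality} adapt a dimension count of Arbarello and Cornalba \cite{AC81}.

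Section 2 proves the basic inequality for families. Section 3 applies it to surfaces with nonconstant $j$. Section 4 treats isotrivial surfaces and completes the proof of the main theorem. Section 5 deals with $\chi\le2$.

\section{Lower bound in Schiffer families}

We describe $S$ by its minimal Weierstrass data $(C,L,A,B)$, where $\deg L=\chi$, $A\in H^0(4L)$ and $B\in H^0(6L)$. The Weierstrass model $y^2=x^3+Ax+B$ has only rational double points \cite{Mir89}. We always assume $g\ge1$.

A \emph{separating pair} of degree $d$ for $S$ consists of a smooth projective surface $X$ with a surjective morphism to $S$, and a morphism $\varphi:X\to\PP^2$ of degree $d$, such that the $d$ points of a general fiber of $\varphi$ have distinct images in $C$. The next lemma is the first step of the proof of \cite[Theorem 2.2]{LZ}, in a slightly more general form.

\begin{Lem}\label{pair}
If $Z$ dominates $S$ and $d=\irr(Z)<2\gon(C)$, then $S$ has a separating pair of degree $d$. If $Z=S$, we may take $X\to S$ birational.
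\end{Lem}

\begin{proof}
We may assume that $Z$ is smooth, and that $Z\to S$ and the degree $d$ map $Z\to\PP^n$ are morphisms. The preimage $X$ of a general plane is smooth and irreducible by Bertini's theorem. It dominates $S$, since a general tangent plane at a general point of $Z$ maps onto the tangent space of $S$.

Let $X'$ be the image of $X$ in $C\times\PP^2$. The general fibers of $X'\to\PP^2$ form a nonconstant family of divisors on $C$. They are linearly equivalent because $\PP^2$ is rational. Hence $d\ge\deg(X/X')\gon(C)$, and so $X\to X'$ is birational.
\end{proof}

\begin{Def}
Let $(\mathcal C,\mathcal L,A,B)$ be a holomorphic family of minimal Weierstrass data over a polydisc $T$. Let $p_1,\dots,p_N$ be disjoint sections of $\mathcal C\to T$ over which the elliptic fibers are smooth. We call this a \emph{Schiffer family} if $\mathcal C$ is covered by charts, each carrying a holomorphic function $w$ and a generator $e$ of $\mathcal L$, with the following properties.
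\begin{enumerate}
\item[(S1)] $A/e^4$ and $B/e^6$ are functions of $w$ alone. On the overlap with a second chart, $w'$ and $e'/e$ are locally functions of $w$ alone.
\item[(S2)] Away from the $p_i$, the function $w$ is a local coordinate on each $C_t$. Near $p_i$ we have $w=s^2+u_i(t)$, where $s$ is a fiber coordinate vanishing along $p_i$.
\item[(S3)] The map $(u_1,\dots,u_N):T\to\CC^N$ is an immersion.
\end{enumerate}
\end{Def}

After passing to a smaller polydisc, we assume that each $u_i$ is either constant or a submersion. For a tangent vector $\xi$ to $T$, put $\xi_i=\xi(u_i)$. Let $\partial_\xi$ denote differentiation along $\xi$ with $w$ and $e$ held fixed. By (S1), it is well defined on meromorphic sections of powers of $\mathcal L$. It is holomorphic away from the $p_i$, and in the coordinates $(s,t)$ near $p_i$ it is
\begin{equation}\label{der}
\partial_\xi=\xi-\frac{\xi_i}{2s}\,\frac{\partial}{\partial s}.
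\end{equation}
A section is \emph{even at $p_i$} if its expression in the frame $e$ is invariant under $s\mapsto-s$.

\begin{Lem}\label{odd}
Let $\sigma$ be a meromorphic section of a power of $\mathcal L$ which is holomorphic near each $p_i$ and even at none of them. For general $t$, the linear map $\xi\mapsto\partial_\xi\sigma|_{C_t}$ is injective. If $\sigma$ is a function, the image of this map meets $\langle1,\sigma,\sigma^2\rangle$ only in $0$.
\end{Lem}

\begin{proof}
The odd part of $\sigma$ at $p_i$ is $\kappa_i(t)s^{k_i}+O(s^{k_i+2})$, with $k_i$ odd and $\kappa_i\not\equiv0$. Choose $t$ with all $\kappa_i(t)\ne0$. By \eqref{der}, the odd part of $\partial_\xi\sigma$ is
\[
-\tfrac12\,k_i\,\kappa_i(t)\,\xi_i\,s^{k_i-2}+O(s^{k_i}).
\]
The odd part of a polynomial in $\sigma$ is $O(s^{k_i})$. So if $\partial_\xi\sigma$ is zero or a polynomial in $\sigma$, then all $\xi_i$ vanish, and $\xi=0$ by (S3).
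\end{proof}

Suppose now that the Schiffer family carries a \emph{family of separating pairs} of degree $d$. This means a smooth projective family $\mathcal X\to T$, with holomorphic maps to the family of Weierstrass models and to $\PP^2$, giving a separating pair for each $t$. Let $\pi:\mathcal X\to\mathcal C$ be the projection.

Choose general coordinates on $\PP^2$ and write $\varphi=(\alpha:\beta:1)$. After shrinking $T$, each $\varphi_t$ is \'etale over $o=(1:0:0)$, and $(\pi,\beta)$ is generically finite on each $X_t$. Shrinking again, we find a small ball $V\subset\CC^2$ such that for all $t\in T$ and $v=(a,b)\in V$:
\begin{itemize}
\item both $\varphi_t$ and $(\pi,\beta)$ are \'etale at the $d$ points of $\varphi_t^{-1}(v)$;
\item the divisor $D=\pi_*\varphi_t^{-1}(v)$ is reduced and disjoint from the $p_i$.
\end{itemize}

By (S1), the Weierstrass family over a chart is pulled back from a fixed Weierstrass surface over an open set of the $w$-line. The two-form $\Omega=dw\wedge dx/y$ is holomorphic on the minimal resolution of that surface. Hence it pulls back to a closed holomorphic two-form on the part of $\mathcal X$ over the chart.

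On the fixed surface, write locally $\Omega=dw\wedge dz$ away from the singular fibers. Let $\alpha_k$ and $z_k$ be the values of $\alpha$ and $z$ on the local sheets of $(\pi,\beta)$. They are functions of $(w,t,b)$, where $b$ is the value of $\beta$. Define
\begin{equation}\label{forms}
\gamma=\sum_k\frac{\partial_bz_k}{a-\alpha_k},\qquad
\theta_\xi=\sum_k\frac{\partial_\xi z_k\,da+(\partial_\xi\alpha_k\,\partial_bz_k-\partial_\xi z_k\,\partial_b\alpha_k)\,db}{a-\alpha_k}.
\end{equation}
The coefficients are traces of meromorphic functions, so they are meromorphic. Clearly $\theta_\xi$ is linear in $\xi$.

A change of frame $e'=\lambda(w)e$ replaces $z$ by $\lambda(w)z$ plus a function of $w$. This multiplies both expressions by $\lambda$. Thus $\gamma e^{-1}$ and $\theta_\xi e^{-1}$ are global meromorphic sections of $\mathcal L^{-1}$ and $\mathcal L^{-1}\boxtimes\Omega^1_V$ on $\mathcal C\times V$. We denote them again by $\gamma$ and $\theta_\xi$. Note that $\gamma|_{C_t\times V}$ depends only on the pair over $t$ and the coordinates on $\PP^2$.

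\begin{Lem}\label{trace}
For $(t,v)\in T\times V$, the following hold on $C_t$.
\begin{enumerate}
\item[(a)] $\gamma\in H^0(D-L)$, and $\gamma$ has a pole at every point of $D$.
\item[(b)] Both coefficients of $\theta_\xi$ lie in $H^0\bigl(D-L+\sum_{\xi_i\ne0}p_i\bigr)$.
\item[(c)] $\partial_\xi\gamma\;da\wedge db=-d_V\theta_\xi$, where $d_V$ is the exterior derivative in $(a,b)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The formulas \eqref{forms} commute with restriction to a submanifold of $T$. So we may assume that $T$ is a disc with coordinate $t$, and that $\xi=\partial/\partial t$. Let $\mathcal X'$ be the blow-up of $\mathcal X$ along $\varphi^{-1}(o)$. Then
\[
\Pi=(\pi,a,\beta):\mathcal X'\times\CC_a\longrightarrow\mathcal C\times\CC_a\times\PP^1_b
\]
is holomorphic, proper and generically finite. Over a chart, consider the closed meromorphic three-form
\[
\Psi=\operatorname{Tr}_\Pi\bigl(-d\log(a-\alpha)\wedge\Omega\bigr)
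=dw\wedge\sum_kd\log(a-\alpha_k)\wedge dz_k .
\]
Expanding gives
\begin{equation}\label{Psi}
\Psi=dw\wedge(\gamma\,da\wedge db+\theta_\xi\wedge dt).
\end{equation}
The equation $d\Psi=0$ is (c).

We claim that $d\log(a-\alpha)\wedge\Omega$ is holomorphic wherever $\beta\ne\infty$ and $\alpha\ne a$. This needs proof only where $\alpha=\infty$, that is, on the exceptional divisor. Put $r=1/\alpha$. Then $(r,r\beta,t)$ are local coordinates on $\mathcal X$, and $(r,\beta,t)$ are local coordinates on $\mathcal X'$. The form $\Omega$ is a holomorphic combination of
\[
dr\wedge d(r\beta),\qquad dr\wedge dt,\qquad d(r\beta)\wedge dt.
\]
Each of these has holomorphic product with $dr/r$. Since $d\log(a-\alpha)=d\log(ar-1)-dr/r$, the claim follows.

The trace of a holomorphic form under a proper generically finite map of complex manifolds is holomorphic \cite{Gr76}. So on $\mathcal C\times V$ the form $\Psi$ is holomorphic away from $D$. By \eqref{Psi}, $\gamma$ and $\theta_\xi$ are holomorphic away from $D$ and the $p_i$.

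At a point of $D$, exactly one sheet has $\alpha_k=a$, and the rest of the trace is holomorphic by the claim. On that sheet $\varphi_t$ and $(\pi,\beta)$ are \'etale, so $a-\alpha_k$ has a simple zero on $C_t$. Thus the poles along $D$ are at most simple. Since $X_t$ dominates $S_t$, we may take $V$ and $T$ so that $X_t\to S_t$ is also \'etale at these points and the fibers over $D$ are smooth. Then $\partial_bz_k\ne0$, and $\gamma$ does have a pole.

Near $p_i$ we have $dw=2s\,ds+u_i'(t)\,dt$, so \eqref{Psi} shows that $s\theta_\xi$ is holomorphic. If $\xi_i=0$ at the given point, we can choose the disc so that $u_i$ is constant on it. Then $\Omega/s=2\,ds\wedge dz$ is holomorphic on $\mathcal X$. The argument above applies to it and shows that $\Psi/s$ is holomorphic. Hence $\theta_\xi$ has no pole at $p_i$. The same argument with $T$ replaced by a point shows that $\gamma$ never has a pole at $p_i$.
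\end{proof}

\begin{Thm}\label{key}
Consider a Schiffer family with $N$ marked sections over a polydisc of dimension $m$, carrying a family of separating pairs of degree $d$. Assume that $\gamma$ is even at none of the $p_i$. Then, for general $t$,
\[
d\ge\min\bigl\{m-g,\ \ g+\chi-1+h^0(C_t,D-L)-(N-m)\bigr\}.
\]
In particular, $d\ge\min\{m-g,\ g+\chi-(N-m)\}$.
\end{Thm}

\begin{proof}
Fix a general $t$. The coefficient of $1/s$ in $\theta_\xi$ at $p_i$ is a holomorphic one-form on $V$. It is linear in $\xi$ and vanishes when $\xi_i=0$. So it equals $\xi_i\rho_i$ for a one-form $\rho_i$, which we take to be zero if $u_i$ is constant.

Let $P$ be the sum of those $p_i$ for which $\rho_i\not\equiv0$. Choose a general $v\in V$, and a tangent vector $\zeta$ at $v$ with $\rho_i(\zeta)\ne0$ for all $p_i\in P$.

Suppose first that $H^1(D-L+P)=0$. The sections $\theta_\xi(\zeta)$ lie in $H^0(D-L+P)$, and their polar parts along $P$ are $(\xi_i\rho_i(\zeta))_{p_i\in P}$. By (S3), these vectors span a space of dimension at least $\deg P-(N-m)$. Riemann--Roch gives
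\[
d-\chi+\deg P+1-g=h^0(D-L+P)\ge h^0(D-L)+\deg P-(N-m).
\]
This is the second bound in the minimum.

Suppose next that $H^1(D-L+P)\ne0$, so that $h^0(D-L+P)\le g$. By Lemma~\ref{trace}(c), $\partial_\xi\gamma$ has no pole at any $p_i\notin P$. By Lemma~\ref{trace}(a) and \eqref{der}, it therefore lies in $H^0(2D-L+P)$. Lemma~\ref{odd} now gives
\[
m\le h^0(2D-L+P)\le h^0(D-L+P)+d\le g+d.
\]
This is the first bound. Finally, $h^0(D-L)\ge1$ because $\gamma\ne0$.
\end{proof}

\section{Surfaces with nonconstant $j$-invariant}

In this section $j$ is nonconstant and $N=10\chi+2g-2$. The function $j$ is a fractional linear transform of $A^3/B^2$, and
\[
d(A^3/B^2)=-A^2B^{-3}\,\tau,\qquad
\tau:=2A\,dB-3B\,dA\in H^0(K_C+10L).
\]
Thus $\tau\ne0$, and $\tau$ has $N$ zeros counted with multiplicity. They include the common zeros of $A$ and $B$, and all critical points of $j$ not lying over $0$ or $1728$.

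We call $S$ \emph{simply branched} if $j$ has $N$ distinct critical values outside $\{0,1728,\infty\}$. In that case, we write $N-c(S)$ for the transcendence degree over $\QQ$ of the field they generate.

\begin{Lem}\label{primitive}
Let $S$ be simply branched. Then $\tau$, $A$ and $B$ have simple and pairwise disjoint zeros. There is no field strictly between $\CC(j)$ and $\CC(C)$.
\end{Lem}

\begin{proof}
The $N$ critical values account for all zeros of $\tau$. So these zeros are simple, and their $j$-values are distinct and different from $0,1728,\infty$. At a common zero of $A$ and $B$ with such a $j$-value, the orders would be at least $2$ and $3$, and $\tau$ would have a multiple zero. So there is no common zero. Hence $\tau\ne0$ at the zeros of $A$ and of $B$, and these are simple.

It follows that $j$ has degree $12\chi$. Its ramification indices are $3$ over $0$ and $2$ over $1728$. Over any other value, its ramification divisor has degree at most one.

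Let $j=j'\circ\psi$ with $\deg\psi\ge2$. If $j'$ were branched over a value other than $0,1728$, the ramification divisor of $j$ would have degree at least $\deg\psi$ over that value. So $j'$ is branched at most over $0$ and $1728$, and is therefore totally ramified over both. Its degree divides $3$ and $2$, so it is $1$.
\end{proof}

\begin{Thm}\label{nonconstant}
Let $S$ be simply branched and $c=c(S)$. Every variety $Z$ dominating $S$ satisfies
\[
\irr(Z)\ge\min\{\chi+\max(g-c,0),\ 2\gon(C)\}.
\]
\end{Thm}

\begin{proof}
Assume $d=\irr(Z)<2\gon(C)$, and take a separating pair of degree $d$. The Weierstrass data and the pair are defined over a finitely generated extension of $\overline\QQ$. Spread them out over a smooth $\overline\QQ$-variety $T'$ with this function field. After shrinking $T'$, every fiber is simply branched and carries a separating pair of degree $d$.

The map $T'\to\operatorname{Sym}^N\PP^1$ given by the critical values has image of dimension $m=N-c$. Choose an $m$-dimensional polydisc $T\subset T'(\CC)$ on which it is an immersion. Let $p_1,\dots,p_N$ be the zeros of $\tau$ over $T$.

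We check that this is a Schiffer family. Where $B\ne0$, choose $e$ with $B=e^6$ and put $w=A/e^4$. Where $A\ne0$, choose $e'$ with $A=e'^4$ and put $w'=B/e'^6$. On overlaps we have $(e'/e)^4=w$ and $w'^2=w^{-3}$, so (S1) holds. On each $C_t$ we have
\[
\tau=-3e^{10}\,dw=2e'^{10}\,dw'.
\]
Thus the only critical points of $w$ on $C_t$ are the $p_i$, and they are nondegenerate. The Morse lemma with parameters gives (S2). The value of $A^3/B^2$ at $p_i$ is $u_i^3$, which gives (S3).

Suppose that $\gamma$ is even at some $p_i$. Fix $(t,v)$ and consider the nonzero rational function $\psi=\gamma^2B/A$ on $C_t$. Both $j$ and $\psi$ are even at $p_i$, so they do not generate $\CC(C_t)$. By Lemma~\ref{primitive}, $\psi\in\CC(j)$. Hence $\psi$ has even order at each zero of $B$, where $j$ has ramification index two. But $B$ has a simple zero there and $A$ does not vanish, so the order of $\gamma^2B/A$ is odd. This is a contradiction.

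Theorem~\ref{key} now gives
\[
d\ge\min\{10\chi+g-2-c,\ g+\chi-c\}=g+\chi-c.
\]
Also $d\ge\chi$, since $D-L$ is effective by Lemma~\ref{trace}(a).
\end{proof}

\begin{Lem}\label{moduli}
Every irreducible component of $\mathcal F_{g,\chi}$ whose general member has nonconstant $j$ has dimension $N$. Its very general member is simply branched with $c(S)=0$.
\end{Lem}

\begin{proof}
The pairs $(C,L)$ form a smooth stack of dimension $4g-4$. Locally over this stack, the pairs $(A,B)$ form the kernel of a map of vector bundles whose ranks differ by $(4\chi+1-g)+(6\chi+1-g)$. Minimality is an open condition. So every component of $\mathcal F_{g,\chi}$ has dimension at least $N$.

Suppose that $j$ is nonconstant, and put $\Lambda=j(\dv\tau)\cup\{0,1728,\infty\}$. The map $j$ has degree at most $12\chi$ and is unbranched outside $\Lambda$. So $\Lambda$ determines $(C,j)$ up to finitely many choices. All singular fibers lie over $\Lambda$. Hence two surfaces with the same $(C,j)$ and $\Lambda$ differ by a quadratic twist unramified outside $j^{-1}(\Lambda)$, and there are finitely many such twists.

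Therefore the map $S\mapsto j_*(\dv\tau)\in\operatorname{Sym}^N\PP^1$ has finite fibers. The component thus has dimension $N$ and dominates $\operatorname{Sym}^N\PP^1$. For a very general member, the zeros of $\tau$ are simple and have algebraically independent $j$-values. As in Lemma~\ref{primitive}, $AB\neq0$ at these zeros, so they are critical points of $j$.
\end{proof}

\begin{Rmk}\label{exist}
Such components exist for all $g,\chi\ge1$. Take the monodromy of the $j$-map of a general Weierstrass fibration over $\PP^1$ with invariant $\chi$, and add $2g$ copies of a transposition. This gives a cover $j:C\to\PP^1$ of genus $g$ with $j^*(0)=3D_A$ and $j^*(1728)=2D_B$. Any $L$ with $2L\sim D_B-D_A$ satisfies $4L\sim D_A$ and $6L\sim D_B$, and so provides Weierstrass data.
\end{Rmk}

\begin{Prop}\label{gonality}
If $S$ is simply branched and $c(S)=0$, then
$\gon(C)=\min\{12\chi,\lfloor(g+3)/2\rfloor\}$.
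\end{Prop}

\begin{proof}
The inequality $\le$ follows from $\deg j=12\chi$ and the Brill--Noether bound. Nonconstant functions in $\CC(j)$ have degree at least $12\chi$.

Let $\psi\notin\CC(j)$ have degree $k$. We may assume that its polar divisor $F$ is reduced and disjoint from the $p_i$. Spread $\psi$ out with the Weierstrass data, as in Theorem~\ref{nonconstant}. We get a Schiffer family with $m=N$. By Lemma~\ref{primitive}, $j$ and $\psi$ generate the function field, so $\psi$ is even at no $p_i$. Lemma~\ref{odd} gives
\[
h^0\Bigl(2F+\sum p_i\Bigr)\ge N+3>g
\]
on a general fiber. This divisor is therefore nonspecial, and $2k+N+1-g\ge N+3$. Hence $k\ge\lfloor(g+3)/2\rfloor$.
\end{proof}

\begin{Cor}\label{formula}
Let $S$ be simply branched with $c(S)=0$. Then
\[
\irr(S)=2\gon(C)=\min\left\{24\chi,\ 2\left\lfloor\frac{g+3}2\right\rfloor\right\}
\]
in each of the following cases: $\chi\ge3$; $\chi=2$ and $g$ is even or $g\ge46$; $\chi=1$ and $g\ge23$.
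\end{Cor}

\begin{proof}
By Proposition~\ref{gonality}, these are the cases in which $g+\chi\ge2\gon(C)$. Apply Theorem~\ref{nonconstant} and the upper bound in \eqref{LZ}.
\end{proof}

\section{Isotrivial surfaces and the main theorem}

Suppose that $j$ has the constant value $j_0$. Then $(A,B)$ has one of the forms
\[
(\mu h^2,\mu h^3),\qquad(h,0),\qquad(0,h),
\]
with $h\in H^0(kL)$ and $k=2,4,6$ respectively. In the first case $j_0\ne0,1728$ and $\mu\in\QQ(j_0)$.

Let $\Sigma$ be the set of zeros of $h$, let $n=\#\Sigma$, and assume $2g-2+n>0$. We call $(C,\Sigma)$ \emph{generic} if it lies on no proper subvariety of $\mathcal M_{g,n}$ defined over $\overline{\QQ(j_0)}$. The next theorem allows $\chi=0$.

\begin{Thm}\label{isotrivial}
If $S$ is isotrivial and $(C,\Sigma)$ is generic, then every variety $Z$ dominating $S$ satisfies
$\irr(Z)\ge\min\{g+\chi,\,2\gon(C)\}$.
\end{Thm}

\begin{proof}
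Assume $d=\irr(Z)<2\gon(C)$, and take a separating pair of degree $d$. Spread out $(C,L,h)$ and the pair over a smooth variety $T'$ defined over $\overline{\QQ(j_0)}$, so that the given data lie over a generic point. We may assume that $h$ vanishes with constant multiplicities along $n$ disjoint sections. The map from $T'$ to the stack $\mathcal M_{g,n}$ is dominant, hence smooth at our point. So every small deformation of $(C,\Sigma)$ lifts to a deformation of $(L,h)$ and of the pair.

Form the section $\gamma$ on $C$ for a general $v$. The rational function $h\gamma^k$ has poles along $D$, so it is nonconstant. Choose $N>d+g$ points $p_i\notin\Sigma$ at which it is finite, nonzero and unramified.

Around the $p_i$ take disjoint coordinate discs $\{|s|<1\}$ missing $\Sigma\cup D$, and put $w=s^2$. For small $t\in\CC^N$, replace the $i$-th disc by
\[
\{(s,w): w=s^2+t_i,\ |w|<1\},
\]
identified with the old disc over $|w|>1/2$. This gives a deformation of $(C,\Sigma)$ which is a product outside the discs. Lift it to $T'$.

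On the product part, take for $w$ local coordinates of $C$, centered at the points of $\Sigma$ in the charts that meet $\Sigma$. Choose frames with $h=e^k$ away from $\Sigma$, and with $h=w^le^k$ near a zero of order $l$. These charts define a Schiffer family with $u_i=t_i$ and $m=N$.

The section $\gamma$ is not even at $p_i$, because $h\gamma^k$ is unramified there for $t=0$. Since $m-g>d$, Theorem~\ref{key} gives
\begin{equation}\label{refined}
d\ge g+\chi-1+h^0(C_t,D-L)\ge g+\chi
\end{equation}
for general $t$.
\end{proof}

\begin{Thm}\label{main}
Let $g,\chi\ge1$, and let $S\to C$ be a very general member of any irreducible component of $\mathcal F_{g,\chi}$. Then
\[
\min\{g+\chi,\,2\gon(C)\}\le\irr(S)\le2\gon(C),
\]
and the lower bound holds for every variety dominating $S$. If $\chi\ge3$, then
$\irr(S\times\PP^r)=2\gon(C)$ for all $r\ge0$.
\end{Thm}

\begin{proof}
If the general member of the component has nonconstant $j$, the lower bound follows from Lemma~\ref{moduli} and Theorem~\ref{nonconstant}.

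Suppose that the general member is isotrivial. It lies on only one component, so all its small deformations stay in that component. Since $L$ is a $k$-th root of $\mathcal O_C(\dv h)$, every small deformation of $(C,\Sigma)$ extends to $(L,h)$. If $j_0\ne0,1728$, then $j_0$ can be varied independently as well. Hence $(C,\Sigma)$ is generic for a very general member, and Theorem~\ref{isotrivial} applies.

The upper bound is in \eqref{LZ}. For $\chi\ge3$ we have $g+\chi\ge2\gon(C)$, and the last assertion follows from $\irr(S\times\PP^r)\le\irr(S)$.
\end{proof}

The case $(g,\chi)=(1,3)$ answers \cite[Question 2.11]{LZ} affirmatively.

\section{Surfaces with small holomorphic Euler characteristic}

Let $\mathcal Q_{g,\chi}\subset\mathcal F_{g,\chi}$ be the locus of isotrivial surfaces with $j_0\ne0,1728$. By minimality, $h\in H^0(2L)$ has simple zeros, so these surfaces have $2\chi$ fibers of type $I_0^*$. They depend on $(C,\Sigma)$, on $j_0$, and on a square root $L$ of $\mathcal O_C(\Sigma)$. Thus $\mathcal Q_{g,\chi}$ has pure dimension $3g-2+2\chi$. The construction below extends \cite[Examples 3.5 and 4.2]{LZ}.

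\begin{Thm}\label{sharp}
Let $g,\chi\ge1$.
\begin{enumerate}
\item[(a)] Every $S\in\mathcal Q_{g,\chi}$ has $\irr(S)\le g+\chi$. A very general one has
\[
\irr(S)=\min\{g+\chi,\,2\gon(C)\}.
\]
\item[(b)] If $g\ge8\chi$, the closure of $\mathcal Q_{g,\chi}$ is a union of irreducible components of $\mathcal F_{g,\chi}$.
\end{enumerate}
Consequently, if $\chi=1$ and $g\ge8$, or if $\chi=2$ and $g\ge17$ is odd, then $\mathcal F_{g,\chi}$ has a component whose very general member satisfies $\irr(S)=g+\chi<2\gon(C)$.
\end{Thm}

\begin{proof}
(a) Choose $\epsilon\in\{0,1\}$ with $\epsilon\equiv g\pmod2$. Write $\Sigma=\Sigma_1+\Sigma_2$ with $\deg\Sigma_2=\chi-\epsilon$. Consider the difference map
\[
C^{((g+\epsilon)/2)}\times C^{((g-\epsilon)/2)}\longrightarrow\operatorname{Pic}^\epsilon(C),\qquad(Q,Q')\longmapsto Q-Q'.
\]
It is generically \'etale, because $g$ general points impose independent conditions on $H^0(K_C)$. Hence it is surjective. So $L$ has a rational section $\sigma$ with divisor $\Sigma_2+Q-Q'$ for some such $Q,Q'$.

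The function $\psi=h/\sigma^2$ has divisor $\Sigma_1+2Q'-\Sigma_2-2Q$. It has odd order along $\Sigma$, so it is nonconstant, and
\[
\deg\psi\le(\chi-\epsilon)+(g+\epsilon)=g+\chi.
\]
The surface $S$ is birational to $y^2=x^3+\mu\psi^2x+\mu\psi^3$. With $x=\psi x_1$ and $y=\psi^2y_1$, this becomes
\[
\psi\,y_1^2=x_1^3+\mu x_1+\mu.
\]
Thus $\CC(x_1,y_1)$ contains $\psi$ and has index $\deg\psi$ in $\CC(S)$. This proves $\irr(S)\le g+\chi$. The equality follows from Theorem~\ref{isotrivial} and \eqref{LZ}.

(b) If $g\ge8\chi$, then $\dim\mathcal Q_{g,\chi}\ge10\chi+2g-2$. By Lemma~\ref{moduli}, no component of $\mathcal Q_{g,\chi}$ lies in a component of $\mathcal F_{g,\chi}$ whose general member has nonconstant $j$. Nor can it lie in one on which $A$ or $B$ vanishes identically. So any component containing it has its general member in $\mathcal Q_{g,\chi}$.

The last assertion follows because $C$ is general in $\mathcal M_g$, so that $\gon(C)=\lfloor(g+3)/2\rfloor$.
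\end{proof}

\begin{Rmk}
Seiler \cite{Sei87} proved that $\mathcal F_{g,\chi}$ is irreducible for $\chi>(g-1)/2$. In \cite[Section 3]{LZ} irreducibility is stated without this restriction. Theorem~\ref{sharp}(b) and Remark~\ref{exist} show that it fails for $g\ge8\chi$. For this reason Theorem~\ref{main} is stated for each component.
\end{Rmk}

The same method applies to products, for which $\chi=0$.

\begin{Thm}\label{product}
Fix an elliptic curve $E$, and let $C$ be a very general curve of genus $g\ge2$. Then $g+2\le\irr(C\times E)\le2\gon(C)$. If $g$ is even, then $\irr(C\times E)=2\gon(C)=g+2$.
\end{Thm}

\begin{proof}
Suppose $d=\irr(C\times E)\le g+1$. Then $d<2\gon(C)$, so there is a separating pair of degree $d$ with $X$ birational to $C\times E$. Replace $C$ by a very general $C_t$ in the proof of Theorem~\ref{isotrivial}. Here $L=0$, and $D$ moves without base points. So \eqref{refined} forces $h^0(D)=2$ and $d=g+1$. Thus the divisors $D$ are fibers of a morphism $\psi:C\to\PP^1$ of degree $d$.

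Let $q,q'$ lie in a general fiber of $\psi$. The fiber of $\varphi$ through a general point of $\{q\}\times E$ has exactly one point on $\{q'\}\times E$. This defines an automorphism of $E$, which multiplies the invariant form $dz$ by a root of unity $\varepsilon(q,q')$. This number is constant on each component of $C\times_{\PP^1}C$. The trace of $dz$ on $\PP^2$ is zero, so $\sum_{q'}\varepsilon(q,q')=0$.

Hence the equivalence relation $\varepsilon(q,q')=1$ gives a factorization $C\to C'\to\PP^1$ in which the second map has degree at least two. If $C'$ is rational, then $d\ge2\gon(C)$, a contradiction.

Otherwise $C'=C$, since a very general curve has no map of degree greater than one to a curve of positive genus. Then $q'$ is determined by $q$ and $\varepsilon(q,q')$. So each component of $C\times_{\PP^1}C$ is the graph of an automorphism, and $|\operatorname{Aut}(C)|\ge d\ge3$. This is impossible for a general curve of genus at least two.
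\end{proof}

For nonconstant $j$, Corollary~\ref{formula} leaves out $\chi=1$ with $g\le22$, and $\chi=2$ with odd $g\le45$. In these cases we have proved only $g+\chi\le\irr(S)\le2\gon(C)\le g+3$. The pair $(g,\chi)=(2,1)$ is covered by \cite[Theorem 3.1]{LZ}.

\begin{Question}
In the remaining cases, does a very general surface with nonconstant $j$ satisfy $\irr(S)=2\gon(C)$?
\end{Question}

\end{document}
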